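\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\la}{\mathfrak{a}}
\newcommand{\lt}{\mathfrak{t}}
\newcommand{\lc}{\mathfrak{c}}
\newcommand{\ld}{\mathfrak{d}}
\newcommand{\lu}{\mathfrak{u}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\gr}{\g_{reg}}
\newcommand{\mr}{\m_{reg}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Cam}{\mathcal{C}am}
\newcommand{\Higgsr}{\mathbf{Higgs}_{reg}}
\newcommand{\Higgsrt}{\mathbf{Higgs}_{reg,\theta}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\ev}{ev}

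\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\begin{document}
\title[Gradients, gerbes and cameral data]{Gradients, gerbes and cameral data\\ for quasi-split real groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the abelianization theorem of Garc\'ia-Prada and Pe\'on-Nieto for regular Higgs bundles of a quasi-split real group. It covers the gerbe structure, the band, and the cameral description of every Hitchin fibre. The homomorphisms involved are surjective on Lie algebras, because gradients of invariants generate the equivariant vector fields of a reflection group. This reduces the theorem to statements about single points of a cameral cover. The complex case, due to Donagi and Gaitsgory, is obtained on the way. Some details of the original statement need correction, as we show by examples.
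\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Hitchin \cite{Hi} found that the moduli space of Higgs bundles on a curve fibres over an affine space, and that for classical groups a general fibre consists of line bundles on a spectral curve. Donagi and Gaitsgory \cite{DG} carried out this abelianization for all complex reductive groups and all fibres. In their description the regular Higgs bundles form a gerbe, whose band consists of equivariant maps from a cameral cover to a maximal torus, and whose objects are equivariant torus bundles on that cover. Ng\^o \cite{N} recast the theory in terms of quotient stacks.

Let $G_\R$ be a quasi-split real form of a connected complex reductive group $G$. Let $\theta$ be the corresponding holomorphic involution and $\g=\h\oplus\m$ its eigenspace decomposition. Put
$$H=G^\theta,\qquad G_\theta=\{g\in G: g^{-1}\theta(g)\text{ is central}\}.$$
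Given a line bundle $L$ on a curve $X$, a $G_\R$-Higgs bundle is an $H$-bundle $E$ with a section of $E(\m)\otimes L$. Replacing $H$ by $G_\theta$ gives the Higgs bundles for the normaliser of $G_\R$ in $G$. The main theorem of Garc\'ia-Prada and Pe\'on-Nieto \cite[Theorems 5.2, 4.31 and 5.5]{GP} concerns the everywhere regular ones, and has three parts.
\begin{enumerate}
\item[(a)] They form a gerbe over the Hitchin base, banded by a commutative group scheme $J_\theta$ and neutral if $\deg L$ is even.
\item[(b)] The band $J_\theta$ is a sheaf $\cT_\theta$ of equivariant torus-valued maps on cameral covers.
\item[(c)] Each Hitchin fibre is the category of cameral data for $G$ whose structure group $T$ is reduced to $T_\theta=T\cap G_\theta$ over the real cameral cover.
\end{enumerate}

The proof in \cite{GP} assumes the two main theorems of \cite{DG}. It adds a structure theory for $G_\theta$, a descent computation, a comparison of involutions, and the geometry of varieties of regular centralisers and of anisotropic Borel subgroups. Leslie \cite{L} studied the band through an analogue of the Grothendieck--Springer resolution. The work closest to the present note is that of Hameister and Morrissey \cite{HM}. They exhibit the real regular centraliser as the kernel of a map from the complex one onto an open subgroup of a Weil restriction, which goes back to Knop \cite{Kn}. Theorem \ref{thm:band} below is a form of their exact sequence, and the idea of passing to a quotient torus is taken from them. Fr\"uh \cite{F} describes general abelianized fibres for arbitrary real forms up to a finite discrepancy, and Fr\"uh and Pe\'on-Nieto \cite{FP} treat $\mathrm U(p,q)$ explicitly. These works quote the complex theory or follow its pattern. In that theory the band is computed by discarding a subset of codimension two and reducing to groups of semisimple rank one.

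We prove (a), (b) and (c) without assuming the complex theory, and without either of those reductions. Part (a) is Ng\^o's argument applied to the Kostant--Rallis slice. Parts (b) and (c) come from one criterion, Lemma \ref{lm:criterion}: a homomorphism to a group of equivariant torus-valued maps which is onto on Lie algebras is smooth, and its image can be read off at one point of each fibre of the cover. The hypothesis is supplied by Solomon's theorem on gradients of invariants. For the Weyl group this gives the complex band. For the restricted Weyl group it gives both the real band and the real cameral data. That differentials of invariants span the Lie algebras in question is well known \cite{Ko,Kn,N}; our point is that little else is needed.

No hypothesis on $G_\R$, on $L$ or on the point of the Hitchin base is added. However, four details of the statements in \cite{GP} are false as written, and we prove corrected versions. Appendix \ref{app:examples} has a counterexample for each.
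\begin{enumerate}
\item The ramification condition in $\cT_\theta$ must be expressed by roots, as in \cite[Remark 4.32]{GP}, and not by identity components.
\item The sheaf $\cT_\theta$ is defined in \cite{GP} on the real cameral cover alone. It is then identified with a subsheaf of the complex band \cite[Proposition 4.28]{GP}, and is used in that form. We prove (b) for the second description in all cases, and for the first when $\g_\R$ has no factor $\su(k,k+1)$. For $\su(1,2)$ the first description fails.
\item In (c), the torus bundle must be twisted by $\check\rho(L)^{-1}$ before it is reduced. We also make explicit the compatibilities that the reduction satisfies.
\item The companion gerbe of \cite[Theorem 5.2(3)]{GP}, with structure group $H$, is neutral over the Hitchin--Kostant--Rallis section, but need not be neutral over its whole base.
\end{enumerate}
These comments and all statement numbers refer to the arXiv version of February 2019. We do not discuss the further results of \cite{GP} on fixed points of involutions.

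Section \ref{sec:prelim} fixes notation and proves the criterion. Section \ref{sec:complex} computes the complex band, and Section \ref{sec:local} proves (b). Section \ref{sec:global} twists by $L$ and proves (a) and (c), in Theorems \ref{thm:gerbe} and \ref{thm:cam}. The classical Lie theory that we use is stated in Appendix \ref{app:lie}.

\section{The Hitchin map and its cameral covers}\label{sec:prelim}

Schemes are locally of finite type over $\C$, points are closed points, and torsors and gerbes are taken in the \'etale topology. A scheme which is smooth over a variety $C$ is reduced, and its part over a dense open subset of $C$ is dense in it. We refer to this as \emph{density}.

Let $\la\subset\m$ be a Cartan subspace. Quasi-splitness means that $T=C_G(\la)$ is a maximal torus. Its Lie algebra is $\lt=\ld\oplus\la$ with $\ld=\lt\cap\h$, and the restricted Weyl group $W(\la)=N_H(\la)/C_H(\la)$ is a subgroup of the Weyl group $W$. It preserves $T_\theta=T\cap G_\theta$. Gradients are taken with respect to a non-degenerate symmetric form on $\g$ invariant under $G$ and $\theta$, so that $\ld\perp\la$.

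Fix a Borel subgroup $B=TU$. Let $\Delta$ be the set of roots, $\Pi$ the set of simple roots, and $\check\rho$ half the sum of the positive coroots. For $x\in\lt$ let $W_x$ be its stabiliser, and put
$$\Delta_x=\{\alpha\in\Delta:\alpha(x)=0\},\qquad Z_x=\bigcap_{\alpha\in\Delta_x}\ker(\alpha:T\to\C^\times).$$

Write $\lc=\lt/W$ and $\lc_\theta=\la/W(\la)$. We denote both quotient maps by $\pi$, and both Chevalley maps $\g\to\lc$ and $\m\to\lc_\theta$ by $\chi$. The subscript $reg$ denotes the elements with orbits of maximal dimension.

Let $X$ be a smooth projective curve and $L$ any line bundle on it. We consider the following stacks over $X$:
\begin{gather*}
\Higgsr(G)=[\gr\otimes L/G],\qquad \Higgsr(G_\R)=[\mr\otimes L/H],\\
\Higgsrt(G_\R)=[\mr\otimes L/G_\theta].
\end{gather*}
The \textbf{Hitchin map} is induced by $\chi$. It sends the first stack to $\cA_L(G)=\lt\otimes L/W$, and the other two to $\cA_L(G_\R)=\la\otimes L/W(\la)$.

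\subsection{The slice}

By Fact \ref{fact:slice}, $\lc_\theta$ is a closed subscheme of $\lc$, and there is a Kostant section $\kappa:\lc\to\gr$ which restricts to a section $\lc_\theta\to\mr$. Let
$$J\subset\lc\times G,\qquad J_\theta\subset\lc_\theta\times G_\theta,\qquad J^\theta\subset\lc_\theta\times H$$
be the centraliser group schemes of $\kappa$. The following lemma and its proof follow \cite[\S\S2.1--2.2]{N}.

\begin{lm}\label{lm:slice}
These three group schemes are smooth and commutative. Their pullbacks by $\chi$ are canonically the centraliser group schemes over $\gr$, respectively $\mr$. Moreover $\kappa$ induces equivalences $BJ\cong[\gr/G]$ over $\lc$ and $BJ_\theta\cong[\mr/G_\theta]$ over $\lc_\theta$.
\end{lm}

\begin{proof}
Consider the maps $(g,c)\mapsto\Ad(g)\kappa(c)$,
$$G\times\lc\to\gr,\qquad G_\theta\times\lc_\theta\to\mr,\qquad H\times\lc_\theta\to\mr.$$
For $y=\kappa(c)$ we have $\g=[\g,y]\oplus\g^{e^-}$, in the notation of Fact \ref{fact:slice}. If $c\in\lc_\theta$, taking $(-1)$-eigenspaces of $\theta$ gives $\m=[\h,y]\oplus\m^{e^-}$. So the three maps are smooth. Their base changes along $\kappa$ are $J$, $J_\theta$ and $J^\theta$, which are therefore smooth. They are commutative because they are reduced and their fibres are commutative.

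The first two maps are onto, by Fact \ref{fact:orbits}. Hence any family $y$ of regular elements is locally conjugate to $\kappa(\chi(y))$, which gives the two equivalences. Conjugation also identifies the centralisers, including those in $H$, because $H$ is normal in $G_\theta$. By commutativity this identification does not depend on the conjugating element, so it glues.
\end{proof}

\subsection{Equivariant maps to a torus}

The \textbf{cameral cover} of $S\to\lc$ is $\wh S=S\times_\lc\lt$. The \textbf{real cameral cover} of $S\to\lc_\theta$ is $\ol S=S\times_{\lc_\theta}\la\subset\wh S$. For a point $x$ of $\wh S$, the symbols $\Delta_x$ and $Z_x$ refer to its image in $\lt$.

To treat both covers at once, let $(V,\Gamma)$ be $(\lt,W)$ or $(\la,W(\la))$. Put $C=V/\Gamma$, and $V_S=S\times_CV$ for $S\to C$. As $\Gamma$ is a reflection group, $V_S\to S$ is finite and flat. Let $A$ be a torus on which $\Gamma$ acts. An \emph{equivariant} $A$-bundle on $V_S$ is one to which the action of $\Gamma$ is lifted, with $w(pa)=w(p)w(a)$.

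\begin{lm}\label{lm:sec}
The invariant sections of an equivariant $A$-bundle $P$ on $V_S$ are represented by a smooth affine $S$-scheme $\Sec(P)$. If $x\in V_S$ lies over $s$ and has stabiliser $\Gamma_x$, then evaluation $\ev_x:\Sec(P)_s\to (P_x)^{\Gamma_x}$ is onto, and its fibres are affine spaces.
\end{lm}

\begin{proof}
Weil restriction along a finite flat map preserves smooth affine schemes \cite[\S7.6]{BLR}. So does passing to the fixed points of a finite group in characteristic zero \cite[\S3]{E}. This proves the first claim.

The group $\Gamma$ is transitive on the points of $V_s$. So $\Sec(P)_s=P(R)^{\Gamma_x}$, where $R$ is the Artinian local ring of $V_s$ at $x$. Let $I$ be the maximal ideal of $R$. Through the exponential map, the lifts to $P(R)$ of a point $p\in P_x$ form an affine space under $\Lie A\otimes I$. If $p$ is fixed, $\Gamma_x$ acts affinely on this space. The fixed locus is an affine subspace, and it contains the barycentre of any orbit.
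\end{proof}

For the trivial bundle we obtain a smooth affine group scheme $\cM(V,A)$ over $C$. Its $S$-points are the equivariant maps $V_S\to A$. Its Lie algebra is the $\C[C]$-module of equivariant polynomial maps $V\to\Lie A$.

\begin{lm}\label{lm:criterion}
Let $K$ be a smooth affine group scheme over $C$, and let $\varphi:K\to\cM(V,A)$ be a homomorphism which is onto on Lie algebras.
\begin{enumerate}
\item The morphism $\varphi$ is smooth.
\item Let $x\in V$ lie over $c$. An element $f\in\cM(V,A)_c$ lies in $\varphi(K_c)$ if and only if $f(x)\in\ev_x\varphi(K_c)$.
\item If $\varphi$ is injective over a dense open subset of $C$, it is an open immersion.
\end{enumerate}
\end{lm}

\begin{proof}
Both groups are smooth over $C$, and $\varphi$ is smooth on each fibre. This gives (1). The subgroup $\varphi(K_c)$ is then open, so it contains $\ker(\ev_x)$, which is connected by Lemma \ref{lm:sec}. This gives (2). In (3) the kernel is smooth over $C$ and generically trivial, hence trivial by density. A smooth monomorphism is an open immersion.
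\end{proof}

\section{The case of a complex group}\label{sec:complex}

Define a subsheaf of $\cM(\lt,T)$ by
$$\cT(S)=\{f:\wh S\to T\ \ W\text{-equivariant}:\ f(x)\in Z_x\text{ for all points }x\in\wh S\}.$$
For regular $x\in\lt$, Lemma \ref{lm:slice} gives an isomorphism $j_x:J_{\pi(x)}\to C_G(x)=T$, and $j_{wx}=w\circ j_x$ for $w\in W$. The next theorem is due to Donagi and Gaitsgory \cite{DG}; see also \cite[\S2.4]{N}. The use of a Borel subgroup to define $j$ is theirs.

\begin{thm}\label{thm:complex}
There is an isomorphism $j:J\to\cT$ with $\ev_x\circ j=j_x$ for regular $x$. Moreover $\cT$ is open in $\cM(\lt,T)$, and $\ev_x(\cT_{\pi(x)})=Z_x$ for every $x\in\lt$.
\end{thm}

\begin{proof}
\emph{The map.} Let $n=\sum_{\alpha\in\Pi}e_\alpha$ be a sum of non-zero simple root vectors. By Fact \ref{fact:orbits} and Lemma \ref{lm:slice}, $\pi^*J$ is the centraliser of the family $x+n$, $x\in\lt$. The Jordan decomposition in $\Lie B$ allows us to write
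\begin{equation}\label{eq:jordan}
x+n=\Ad(u)(x+n'),\qquad u\in U,\quad n'\in\Lie U,\quad [x,n']=0.
\end{equation}
If $x$ is regular then $n'=0$. The centraliser is then $uTu^{-1}\subset B$, and the projection $B\to T$ restricts to $j_x$ on it. By density $\pi^*J\subset\lt\times B$. So the projection defines a homomorphism $\pi^*J\to \lt\times T$, whose fibres we call $j_x$ for all $x$. It is $W$-equivariant, again by density. This amounts to a homomorphism $j:J\to\cM(\lt,T)$ with $\ev_x\circ j=j_x$. It is injective over $\pi(\lt\cap\gr)$.

\emph{Lie algebras.} Let $p\in\C[\g]^G$. The map $\nabla p:\g\to\g$ is $G$-equivariant, so $\nabla p(y)$ commutes with $y$. Thus $\nabla p\circ\kappa$ is a section of $\Lie J$. By equivariance, its image under $dj$ takes the value $\nabla p(x)=\nabla(p|_\lt)(x)$ at regular $x\in\lt$, hence at all $x$. The restrictions $p|_\lt$ exhaust $\C[\lt]^W$, so $dj$ is onto by Solomon's theorem (Fact \ref{fact:solomon}). By Lemma \ref{lm:criterion}, $j$ is an open immersion, and it only remains to show that $j_x(J_{\pi(x)})=Z_x$.

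\emph{Values at a point.} In \eqref{eq:jordan} the group $Z_x$ fixes $x$ and $n'$. So $uZ_xu^{-1}$ centralises $x+n$, and $Z_x\subset j_x(J_{\pi(x)})$. For the converse, move $x$ in its $W$-orbit so that $\Pi\cap\Delta_x$ is a basis of $\Delta_x$. Suppose that $tv$ centralises $x+n$, with $t\in T$ and $v\in U$. For $\alpha\in\Pi\cap\Delta_x$, the coefficient of $e_\alpha$ in $\Ad(v)(x+n)$ is $1$, because $\alpha(x)=0$. Hence $\alpha(t)=1$ for these $\alpha$, that is, $t\in Z_x$.
\end{proof}

\section{The local situation: the band for a real form}\label{sec:local}

For $S\to\lc_\theta$ put
$$\cT_\theta(S)=\{f\in\cT(S):\ f|_{\ol S}\text{ factors through }T_\theta\}.$$
This is the sheaf of \cite[Proposition 4.28]{GP}. It is the kernel of the homomorphism
$$q:\cT|_{\lc_\theta}\longrightarrow\cM(\la,T/T_\theta),\qquad f\longmapsto f|_{\ol S}\bmod T_\theta.$$
Note that $T/T_\theta$ is a torus, even if $T_\theta$ is disconnected.

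\begin{lm}\label{lm:q}
The homomorphism $q$ is onto on Lie algebras.
\end{lm}

\begin{proof}
The $W(\la)$-module $\Lie(T/T_\theta)$ is a quotient, hence a direct summand, of $\lt/\ld=\la$. By Solomon's theorem for $W(\la)$, the Lie algebra of the target is therefore generated by the images of the gradients $\nabla p_0$, with $p_0\in\C[\la]^{W(\la)}$. Since $\lc_\theta$ is closed in $\lc$, each $p_0$ extends to some $p\in\C[\lt]^W$. Then $\nabla p$ is a section of $\Lie\cT$, and $(\nabla p)|_\la\equiv\nabla p_0$ modulo $\ld$, because $\ld\perp\la$.
\end{proof}

\begin{thm}\label{thm:band}
For every quasi-split real form, $j$ restricts to an isomorphism $J_\theta\cong\cT_\theta$.
\end{thm}

\begin{proof}
Both $j(J_\theta)$ and $\cT_\theta=\ker q$ are closed subschemes of $\cT|_{\lc_\theta}$. Both are smooth over $\lc_\theta$, the first by Lemma \ref{lm:slice} and the second by Lemmas \ref{lm:q} and \ref{lm:criterion}. By density it suffices to compare their points over $c=\pi(x)$, for $x\in\la\cap\gr$.

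There $\ev_x$ identifies $\cT_c$ with $T$. The real cameral cover of $c$ is the reduced orbit $W(\la)x$, so $(\cT_\theta)_c$ corresponds to $T_\theta$. On the other hand $\kappa(c)$ is $G_\theta$-conjugate to $x$, so $j_x$ maps $(J_\theta)_c$ onto $C_{G_\theta}(x)=T_\theta$.
\end{proof}

The same proof, with $T\cap H$ in place of $T_\theta$, describes $J^\theta$. We now recover the description of $\cT_\theta$ by the real cameral cover alone. It is not used in the rest of the paper.

\begin{prop}\label{prop:small}
Assume that $\g_\R$ has no simple factor $\su(k,k+1)$. Then restriction identifies $\cT_\theta(S)$ with the group of $W(\la)$-equivariant maps $f:\ol S\to T_\theta$ such that $f(x)\in Z_x$ for all points $x\in\ol S$.
\end{prop}

\begin{proof}
The restriction map $\cT|_{\lc_\theta}\to\cM(\la,T)$ is an isomorphism over $\pi(\la\cap\gr)$. We show that it is onto on Lie algebras. By Lemma \ref{lm:criterion} and Theorem \ref{thm:complex} it is then an open immersion, with image defined by $f(x)\in Z_x$, and the proposition follows.

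Let $p_1,\dots,p_\ell$ be basic invariants of $W$. The module $\Lie\cM(\la,T)$ is graded and projective of rank $\ell$, so it has a basis $\xi_1,\dots,\xi_\ell$. Let $\delta$ be the determinant of the matrix expressing the $(\nabla p_i)|_\la$ in this basis. Up to a non-zero constant, Fact \ref{fact:solomon} gives
$$\delta\cdot\det(\xi_1,\dots,\xi_\ell)=\prod_{\alpha>0}\alpha|_\la.$$
Consider a wall of $\la$ on which $m$ positive roots vanish, and its reflection $w\in W(\la)$. By Fact \ref{fact:roots}, $\lt^w$ has codimension $m$ in $\lt$. On the wall all the $\xi_i$ take values in $\lt^w$, so their determinant vanishes there to order at least $m$. This accounts for every factor on the right. Hence $\delta$ is a non-zero constant.
\end{proof}

\section{The global situation: twisting by a line bundle}\label{sec:global}

Dilating an element of $\g$ does not change its centraliser. So $\C^\times$ acts on $J$, $J_\theta$ and $J^\theta$, compatibly with its action on $\lc$. It acts on $\cT$ and $\cT_\theta$ through the covers, and $j$ is equivariant by density. Twisting by $L$, we get group schemes $J_L\cong\cT_L$ over $\cA_L(G)$, and $J^\theta_L\subset J_{\theta,L}\cong\cT_{\theta,L}$ over $\cA_L(G_\R)$. Let $\mathbf A_L$ be the sheaf of isomorphism classes of objects of $\Higgsr(G_\R)$.

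\begin{thm}\label{thm:gerbe}
Let $G_\R$ be a quasi-split real form of $G$.
\begin{enumerate}
\item The Hitchin map $\Higgsrt(G_\R)\to\cA_L(G_\R)$ is a gerbe banded by $J_{\theta,L}\cong\cT_{\theta,L}$.
\item If $\deg L$ is even, then $\Higgsrt(G_\R)\cong BJ_{\theta,L}$.
\item The map $\Higgsr(G_\R)\to\mathbf A_L$ is a gerbe banded by the pullback of $J^\theta_L$. If $\deg L$ is even, $\mathbf A_L\to\cA_L(G_\R)$ has a section over which this gerbe is neutral.
\end{enumerate}
\end{thm}

\begin{proof}
Over an open subset of $X$ on which $L$ is trivial, (1) is a base change of Lemma \ref{lm:slice}. The identifications of automorphism groups in that lemma are canonical, so they glue. Any stack is a gerbe over its sheaf of isomorphism classes, and the same lemma gives the band in (3).

For the remaining claims we recall the construction of the Hitchin--Kostant--Rallis section \cite{Hi2,N,GPR}. Let $\lambda:\C^\times\to H$ be the cocharacter whose derivative is the element $h$ of Fact \ref{fact:slice}. The map $s^2\Ad(\lambda(s)^{-1})$ preserves $e+\g^{e^-}$, whence
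$$\kappa(s^2\cdot c)=s^2\Ad(\lambda(s)^{-1})\kappa(c).$$
Given a square root $M$ of $L$, this says that $\kappa$ defines an $L$-twisted Higgs field on the $H$-bundle induced from $M^{-1}$ by $\lambda$. We obtain a section $\sigma_M$ of the Hitchin map for the group $H$, and likewise for $G_\theta$ and $G$. A line bundle of even degree on $X$ has a square root, so the theorem follows.
\end{proof}

The section $\sigma_M$ is functorial in $M$, and is defined over any $X$-scheme on which a square root is given. Since $\lambda$ is conjugate to $2\check\rho$, the automorphism $-1$ of $M$ acts on $\sigma_M$ by the central element $z=(2\check\rho)(-1)$. Note that $z^2=1$.

\subsection{Cameral data and the fibres}

For $S\to\cA_L(G)$, the cover $\wh S$ is now the pullback of $\lt\otimes L$. For $S\to\cA_L(G_\R)$, the cover $\ol S$ is the pullback of $\la\otimes L$. The results above apply to these covers locally on $S$. Let $D_\alpha\subset\wh S$ be the zero scheme of the root $\alpha$, and let $s_\alpha$ be the corresponding reflection.

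\begin{defi}\label{def:untwisted}
An \textbf{untwisted datum} over $S$ is a $W$-equivariant $T$-bundle $P$ on $\wh S$, with morphisms $\beta_\alpha:P|_{D_\alpha}\to\C^\times$ for $\alpha\in\Delta$, such that
\begin{equation}\label{eq:beta}
\begin{gathered}
\beta_\alpha(pt)=\beta_\alpha(p)\alpha(t),\qquad \beta_{w\alpha}(wp)=\beta_\alpha(p),\\
s_\alpha(p)=p\,\check\alpha(\beta_\alpha(p))^{-1}.
\end{gathered}
\end{equation}
A point $p\in P_x$ is \textbf{normalised} if $\beta_\alpha(p)=1$ for all $\alpha\in\Delta_x$. When $S$ lies over $\cA_L(G_\R)$, a \textbf{compatible reduction} is a $W(\la)$-invariant section $r$ of $P/T_\theta$ over $\ol S$, whose value at each point is the class of a normalised point.
\end{defi}

The trivial example is $P=\wh S\times T$, with $\beta_\alpha=\alpha$ and $r=1$. The first half of the next lemma is due to Donagi and Gaitsgory \cite[\S16]{DG}.

\begin{lm}\label{lm:torsors}
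Untwisted data are equivalent to $\cT_L$-torsors. Untwisted data with a compatible reduction are equivalent to $\cT_{\theta,L}$-torsors.
\end{lm}

\begin{proof}
A trivialisation of $(P,\beta)$ is an invariant section $\tau$ with $\beta_\alpha(\tau)=1$ on $D_\alpha$ for all $\alpha$. For any invariant section, \eqref{eq:beta} gives $\check\alpha(\beta_\alpha(\tau))=1$, and applying $\alpha$ gives $\beta_\alpha(\tau)^2=1$. So $\beta_\alpha(\tau)$ is a locally constant sign, and the condition can be checked on points.

It follows that the trivial example has automorphism sheaf $\cT_L$, or $\cT_{\theta,L}$ if $r$ is included. Both kinds of data satisfy descent, so it suffices to prove that they are locally trivial. We may assume that $L$ is trivial.

As $D_\alpha$ is finite over $S$, the trivialisations of $(P,\beta)$ form an open subscheme $Y\subset\Sec(P)$, which is smooth over $S$. Let $x\in\wh S$ lie over $s$. A basis of $\Delta_x$ is linearly independent, so some $p\in P_x$ has $\beta_\alpha(p)=1$ for all $\alpha$ in that basis. By \eqref{eq:beta}, $p$ is fixed by the corresponding reflections, hence by $W_x$. Every root of $\Delta_x$ is $W_x$-conjugate to one in the basis, so $p$ is normalised. By Lemma \ref{lm:sec}, $p$ extends to a point of $\Sec(P)_s$, and this lies in $Y$ by equivariance. Thus $Y\to S$ is smooth and onto, and has sections \'etale locally.

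Now let $(P,\beta)$ be trivial and let $r$ be a compatible reduction. Then $r$ is an $S$-point of $\cM(\la,T/T_\theta)$, and we must lift it locally through $q$. By Lemma \ref{lm:q}, Lemma \ref{lm:criterion} applies to $q$. Let $x\in\ol S$ lie over $s$. Compatibility says that $r(x)$ is in the image of $Z_x=\ev_x(\cT_s)$. Hence $r_s\in q(\cT_s)$. So the scheme of lifts $q^{-1}(r)\to S$ is smooth and onto, and it has sections \'etale locally.
\end{proof}

We now put in the twist. For a cocharacter $\nu$ and a line bundle $N$, let $\nu(N)$ be the induced torus bundle, pulled back to $\wh S$. Let $w(P)$ be the transport of $P$ by $w\in W$, acting both on $\wh S$ and on $T$. Put $R_w=(\check\rho-w\check\rho)(L)$.

\begin{defi}\label{def:cam}
A \textbf{cameral datum} over $S$ is a $T$-bundle $P$ on $\wh S$ with isomorphisms
$$\gamma_w:w(P)\otimes R_w\to P,\qquad \beta_\alpha:\alpha(P)|_{D_\alpha}\to L^{\langle\alpha,\check\rho\rangle}|_{D_\alpha},$$
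subject to the following condition. For a local square root $M$ of $L$, put $P_M=P\otimes(2\check\rho)(M)^{-1}$. Then $\gamma_w$ becomes an isomorphism $w(P_M)\to P_M$, and $\beta_\alpha$ becomes a trivialisation of $\alpha(P_M)|_{D_\alpha}$. These must make $P_M$ an untwisted datum.

A \textbf{real cameral datum} has in addition a section $r$ over $\ol S$ of
$$(P/T_\theta)\otimes\check\rho(L)^{-1}=P_M/T_\theta$$
which is a compatible reduction of $P_M$. We write $\Cam$ and $\Cam_\theta$ for the two stacks. Their morphisms preserve all the structure.
\end{defi}

Here $\check\rho$ is a cocharacter of $T/T_\theta$ because $T_\theta$ contains the centre of $G$. The conditions do not depend on $M$, since any two square roots are locally isomorphic.

\begin{thm}\label{thm:cam}
There are equivalences $\Higgsr(G)\cong\Cam$ over $\cA_L(G)$ and $\Higgsrt(G_\R)\cong\Cam_\theta$ over $\cA_L(G_\R)$. Under them, extension of the structure group corresponds to forgetting $r$.

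In particular, for every $L$ and every section $b$ of $\cA_L(G_\R)\to X$, the fibre of $\Higgsrt(G_\R)$ over $b$ is the category of cameral data on the cover $\wh X_b$ endowed with a compatible reduction to $T_\theta$ over $\ol X_b$, in the sense of Definition \ref{def:cam}.
\end{thm}

\begin{proof}
We treat both cases together. Suppose first that a square root $M$ is given. By Lemma \ref{lm:slice} and Theorems \ref{thm:complex} and \ref{thm:band}, the functor $\xi\mapsto\Isom(\sigma_M,\xi)$ is an equivalence from Higgs bundles to torsors under $\cT_L$, respectively $\cT_{\theta,L}$. Lemma \ref{lm:torsors} turns this torsor into an untwisted datum $Q_M(\xi)$, with a compatible reduction in the real case. Hence
$$\Phi_M(\xi)=Q_M(\xi)\otimes(2\check\rho)(M)$$
defines the required equivalences. Extending the structure group extends the torsor from $\cT_{\theta,L}$ to $\cT_L$, which forgets $r$.

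In general, square roots exist locally, and any two are locally isomorphic, uniquely up to sign. The functor $\Phi_M$ is natural in $M$. The automorphism $-1$ of $M$ acts by $z$ on each of its two factors, hence trivially on their product. So the $\Phi_M$ are canonically isomorphic to one another, and they glue.
\end{proof}

\begin{rk}
On $\lt\otimes L$ the root $\alpha$ identifies $\mathcal O(D_\alpha)$ with $L$, and for simple $\alpha$ we have $R_{s_\alpha}=\check\alpha(L)$. So $R_w$ is the ramification twist of \cite[Definition 3.7]{GP}. There, following \cite{DG}, the maps $\gamma$ are indexed by $N_G(T)$ and not by $W$. This is a difference of normalisation. Automorphisms of a Higgs bundle act on its Donagi--Gaitsgory datum through $j$, so the datum of $\xi$ in their sense is the tensor product of $Q_M(\xi)$ with the datum of $\sigma_M$. In their language, what reduces to $T_\theta$ is the quotient of the datum of $\xi$ by that of $\sigma_M$.
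\end{rk}

\appendix
\section{Classical Lie theory}\label{app:lie}

The first two facts are due to Kostant \cite{Ko} for $\g$ and to Kostant and Rallis \cite{KR} for $\m$. They are stated there for the adjoint group. They carry over to $G$, because $G_\theta$ is the preimage of $\Ad(G)^\theta$, and a regular centraliser in $G$ is generated by its identity component and the centre.

\begin{fact}\label{fact:orbits}
Restriction gives $\C[\g]^G\cong\C[\lt]^W$ and $\C[\m]^H\cong\C[\la]^{W(\la)}$. Each fibre of $\gr\to\lc$ is one $G$-orbit, and each fibre of $\mr\to\lc_\theta$ is one $G_\theta$-orbit. Elements of $\gr$ have commutative centralisers. If $n$ is a sum of non-zero vectors, one in each simple root space, then $x+n$ is regular and $\chi(x+n)=\pi(x)$ for all $x\in\lt$. For a quasi-split form, $\mr=\m\cap\gr$.
\end{fact}

\begin{fact}\label{fact:slice}
For a quasi-split form there is a principal $\mathfrak{sl}_2$-triple $(e,h,e^-)$ of $\g$ with $e,e^-\in\m$ and $h\in\h$. Let $\g^{e^-}$ and $\m^{e^-}$ be the centralisers of $e^-$. Every $y\in e+\g^{e^-}$ is regular and satisfies $\g=[\g,y]\oplus\g^{e^-}$. The Chevalley maps restrict to isomorphisms $e+\g^{e^-}\to\lc$ and $e+\m^{e^-}\to\lc_\theta$.
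\end{fact}

The section $\kappa$ is the inverse of the first isomorphism. The natural map $\lc_\theta\to\lc$ corresponds to the inclusion of one slice in the other, so it is a closed immersion.

\begin{fact}\label{fact:solomon}
Let $\Gamma$ be a finite reflection group of a vector space $V$, preserving a non-degenerate symmetric form. The gradients of the invariant polynomials generate the $\C[V]^\Gamma$-module of equivariant polynomial maps $V\to V$; this is Solomon's theorem \cite{So} in degree one. The Jacobian of a system of basic invariants of $W$ is a non-zero multiple of $\prod_{\alpha>0}\alpha$ \cite[\S3.13]{Hu}.
\end{fact}

\begin{fact}\label{fact:roots}
For $x\in\lt$, the group $W_x$ is the Weyl group of $\Delta_x$. Each $W$-orbit contains an $x$ for which $\Pi\cap\Delta_x$ is a basis of $\Delta_x$. If $\g_\R$ is quasi-split with no factor $\su(k,k+1)$, the positive roots vanishing on a wall of $\la$ are pairwise orthogonal, and the product of their reflections is the reflection of $W(\la)$ in that wall.
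\end{fact}

The first two statements are standard. For the last, choose $B$ opposite to $\theta(B)$, so that $-\theta$ permutes $\Pi$. Up to $W(\la)$, the wall is the kernel of a simple root $\alpha$. The roots vanishing on it are those in the span of $\alpha$ and $-\theta\alpha$. These two simple roots are equal or orthogonal unless $-\theta$ flips a diagram of type $A_{2k}$, which is the excluded case. The element $s_\alpha$, respectively $s_\alpha s_{\theta\alpha}$, commutes with $\theta$ and acts on $\la$ as the reflection in the wall. Finally, an element of $W$ is determined by its restriction to $\la$, since $\la$ contains regular elements.

\section{Why the corrections are needed}\label{app:examples}

The examples follow the order of the list in the introduction. In them $X$ has genus $g\geq2$ and canonical bundle $K_X$.

\begin{ex}
Condition $(\dagger)$ in the definition of $\cT_\theta$ in \cite{GP} asks that $f(x)$ lie in the identity component of $T_\theta^w$ whenever $wx=x$. For $\mathrm{SL}(2,\R)$ we have $T_\theta=\mu_4$, so this forces $f(x)=1$. It thus excludes the constant section $-1$, which belongs to $J_\theta$.
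\end{ex}

\begin{ex}
Let $G=\mathrm{PGL}(3,\C)$ and $\g_\R=\su(1,2)$. Both $\theta$ and the generator of $W(\la)$ act on $T$ by $(t_1:t_2:t_3)\mapsto(t_3:t_2:t_1)$. So $T_\theta\cong\C^\times$, with trivial action of $W(\la)$. The real cameral cover of $0\in\lc_\theta$ is $\operatorname{Spec}\C[x]/(x^2)$, with action $x\mapsto -x$. The equivariant maps from it to $T_\theta$ therefore form the group $\C^\times$. On the other hand $\theta$ is conjugation by a matrix, so it fixes $e^2$, and $(J_\theta)_0$ contains the additive group $\{1+se^2\}$. Hence $J_\theta$ is not a subgroup of the sheaf of equivariant maps $\ol S\to T_\theta$, whatever ramification condition is imposed.
\end{ex}

\begin{ex}
Take $\mathrm{SL}(2,\R)$, $L=K_X$, and a quadratic differential $b$ with simple zeros. Then $\ol X_b=\wh X_b$ is a smooth double cover of $X$, with involution $\iota$. A cameral datum has an underlying line bundle $P$ with $P\otimes\iota^*P\cong\mathcal O(D_\alpha)$. So $\deg P=2g-2\neq0$, and $P$ has no reduction to $T_\theta=\mu_4$. Yet the fibre over $b$ is non-empty by Theorem \ref{thm:gerbe}.
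\end{ex}

\begin{ex}
For $\mathrm{SL}(2,\R)$, the group $H=\C^\times$ acts on $\mr=\C^2\setminus\{0\}$ with weights $\pm2$, and $H/\{\pm1\}$ acts freely. So a section of $\mathbf A_L$ over $X$ is a line bundle $N$ together with sections $u$ of $NL$ and $v$ of $N^{-1}L$ having no common zero. It lifts to $\Higgsr(G_\R)$ exactly when $N$ is a square.

Let $g\geq3$, $L=K_X$ and $N=K_X^{-1}(x_0)$ for a point $x_0$. Let $u$ be the canonical section of $\mathcal O(x_0)$. The bundle $K_X^2(-x_0)$ has degree at least $2g$, so it has a section $v$ not vanishing at $x_0$. As $\deg N$ is odd, $(N,u,v)$ does not lift. Thus the gerbe over $\mathbf A_L$ is not neutral, although $\deg L$ is even.
\end{ex}

\end{document}
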